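# Coexisting Néel and *d*-wave superconducting long-range orders in a self-doped *t-J* model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Néel and the superconducting orders are studied, without mean-field approximation, in a *t-J* model made of a hole-doped and an electron-doped square-lattice plane. The local constraint is kept exactly. The Hamiltonian contains only transfer integrals, isotropic antiferromagnetic exchange and site energies, all periodic and of finite range. It is proved that, for any doping rate $0<\delta<2/5$, the couplings can be chosen so that the ground state has both Néel and $d_{x^2-y^2}$ singlet long-range orders. The two order parameters approach $m_{\rm s}=(21-15\delta)/50$ and $\Delta_{\rm s}=\sqrt{\delta(2-5\delta)}/4$ to any prescribed accuracy. In a three-dimensional stack the coexistence survives at finite temperature. The couplings are strongly modulated, and the uniform model is not covered.

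## I. Introduction

Whether the same electrons can be antiferromagnetic and superconducting at once is a basic question about the phase diagram of doped Mott insulators. Inaba, Matsukawa, Saitoh and Fukuyama [1] found that the Néel and the singlet RVB orders of the *t-J* model coexist in the slave-boson mean-field theory. There the local constraint is relaxed, and superconductivity is inferred by assuming the condensation of holons. The theory was extended to further transfer integrals in ref. [2] and to a self-doped bilayer in ref. [3]. Variational and tensor-network calculations support the coexistence [4,5], but the answer depends on the transfer integrals [6]. It is also found in a bilayer Hubbard-type model by Monte Carlo simulation [7], and in the Hubbard model by a renormalized mean-field theory [8]. None of these works proves long-range order.

The rigorous results known to us treat the two orders separately. In ref. [9] the Néel order of the undoped square lattice is proved. In ref. [10] the Néel order of the repulsive, and the superconducting order of the attractive, half-filled Hubbard model are proved at strong coupling. In ref. [11] superconductivity is proved by reflection positivity, but a pair-hopping term is put into the Hamiltonian. In ref. [12] superconductivity is excluded for the undoped *t-J-U* model.

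In this paper both orders are proved to exist in one state of a *t-J* Hamiltonian, which has no pair-hopping term, spin anisotropy or symmetry-breaking field. To our knowledge this is the first such proof for a finite-range model of this kind. It is also shown that the coexistence is not a phase separation. The main step is an infrared bound for the pair field, which is derived from the single-electron transfer alone.

## II. Model and Results

We consider

$$H=-\sum_{i,j,\sigma}t_{ij}\tilde c^\dagger_{i\sigma}\tilde c_{j\sigma}+\sum_{i<j}J_{ij}\,{\bf S}_i\cdot{\bf S}_j+\sum_i v_in_i ,\qquad t_{ij}\ \text{real},\quad J_{ij}\ge0, \tag{1}$$

on two square-lattice planes. As in ref. [3], one is hole-doped ($n_i\le1$) and the other is electron-doped ($n_i\ge1$). The tilde denotes the projection onto these constraints.

Each plane is tiled by five-site crosses centered at the integer combinations of $(2,1)$ and $(-1,2)$. The center of a cross is labeled $0$. Its neighbors in the directions $+x,+y,-x,-y$ form a ring $\mu=1,\dots,4$. The class $\nu=\pm$ of a cross is the sublattice sign $(-1)^i$ of its center. With $J=1$, a hole-doped cross has the Hamiltonian

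$$h=\sum_{\mu=1}^4\Big[-\sum_\sigma\big(t\,\tilde c^\dagger_{0\sigma}\tilde c_{\mu\sigma}+t'\tilde c^\dagger_{\mu\sigma}\tilde c_{\mu+1\sigma}+{\rm h.c.}\big)+{\bf S}_0\cdot{\bf S}_\mu+v_1n_\mu\Big]+v_0n_0+{\rm const}. \tag{2}$$

Its total spin and electron number are denoted by ${\bf S}$ and $n$.

The crosses are grouped into square cells of $M=\ell^2$ crosses, with $\ell$ even. The grids of the two planes are shifted by half a diagonal, so that each cell overlaps four cells of the other plane. The cells then form a square lattice whose even points are hole-doped. We also consider a stack of bilayers in which the two grids are interchanged from one bilayer to the next. Joining each cell to the cells of opposite doping just above and below gives a cubic lattice. In both cases the cells $x$ form a torus of $N=L^D$ points, with $D=2,3$ and $L$ a multiple of 4.

For an operator $o$ of one cross, $[o]_x$ is its average over the crosses $a$ of the cell $x$, and $[o]_{x\nu}$ is its average over those of class $\nu$. We put $\psi_{x\mu\sigma}=M^{-1/2}\sum_{a\in x}\tilde c_{a\mu\sigma}$ for $\mu=0,\dots,4$. The Hamiltonian is

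$$H=\sum_ah_a+\lambda\sum_{\langle xy\rangle}\eta_{xy}\sum_{\mu\sigma}\big(\psi^\dagger_{x\mu\sigma}\psi_{y\mu\sigma}+{\rm h.c.}\big)+\lambda^2W, \tag{3}$$

$$W=g_1\sum_{\langle xy\rangle,\nu}[{\bf S}]_{x\nu}\cdot[{\bf S}]_{y\nu}+\sum_xw_x,\qquad w_x=g_1[{\bf S}]_{x+}\cdot[{\bf S}]_{x-}+g_2\sum_\nu[{\bf S}_0]_{x\nu}^2-g_3[n]_x+w'_x . \tag{4}$$

On the electron-doped plane, $h_a$ and $w_x$ are the images of these operators under $c\to c^\dagger$. The signs $\eta_{xy}=\pm1$ have product $-1$ around every plaquette and every straight loop winding around the torus. The term $w'_x$ is any operator of the form (1) inside a cell, the same for all cells, with $\|w'_x\|\le M^{-2}$. It may be zero. Up to a constant, eq. (3) has the form (1), with a range independent of $L$.

On the hole-doped plane we define

$${\bf m}_x=\frac1{5M}\sum_{i\in x}(-1)^i{\bf S}_i,\qquad \Delta_x=\frac1{10M}\sum_{i\in x}\big(\Delta_{i,i+(1,0)}-\Delta_{i,i+(0,1)}\big),\qquad \delta_x=1-\frac{[n]_x}5, \tag{5}$$

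where $\Delta_{ij}=\tilde c_{i\downarrow}\tilde c_{j\uparrow}-\tilde c_{i\uparrow}\tilde c_{j\downarrow}$. The averages ${\bf m}$ and $\Delta$ over all hole-doped cells are the usual staggered magnetization and *d*-wave pair field.

We use the Gibbs state $\langle\cdot\rangle$ over all electron numbers at $T=1/\beta\le\lambda^2/M^2$, and write $\|O\|_2=\langle O^\dagger O\rangle^{1/2}$. The ground state means the limit $T\to0$ at fixed $L$.

We fix $t'\ge1/8$ and $0<\delta<2/5$, and put $r=5\delta/2$ and $g_3=\frac9{50}(1-r)g_2$. The quantities

$$g_2,\quad g_1,\quad 1/|t|,\quad M,\quad 1/\lambda \tag{6}$$

are taken large in this order ($t=0$ is allowed). By $o(1)$ we mean an error which is thereby made arbitrarily small, uniformly in $L$ and $T$. Constants $C$ are independent of $M,\lambda,L,T$. Constants $K$ may depend on $M$, but not on $\lambda,L,T$. Our aim is eqs. (26) and (27).

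**A single cross.** Let first $t=0$, $v_0=11/8$ and $v_1=1/8-2t'$. The electron number $n_r$ and the spin $S_r$ of the ring are conserved.

The kinetic energy vanishes for $n_r=0,4$ and is at least $-2t'$ for $n_r=1$. For $n_r=2$ it is at least $-\sqrt8\,t'$, since each hop joins a configuration with two possible moves to one with four. For $n_r=3$ the configurations of given $S^z$ form a single cycle under hopping, so the lowest possible value $-2t'$ occurs at most once for each $S^z$. It is attained by the Nagaoka quartet [13], whose top state is $d_\uparrow|2,2\rangle$. Here

$$d_\sigma=\tfrac12(\tilde c_{1\sigma}-\tilde c_{2\sigma}+\tilde c_{3\sigma}-\tilde c_{4\sigma}),$$

and $|2,m\rangle$ is the full ring with spin 2.

We measure the energy from this quartet with the center empty. The states with empty center and $n_r=0,1,2$ lie at least $8t'-\frac38$, $4t'-\frac14$ and $(4-\sqrt8)t'-\frac18$ above it, and these are all positive. Those with $n_r=4$ lie exactly $\frac18$ above it.

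An electron at the center adds at least $\frac{11}8-\frac12(S_r+1)$. This is at least $\frac18$ unless $S_r=2$. For $S_r=2$ and total spin $3/2$ it equals $-\frac18$. The ground space therefore consists of two quartets $|n,m\rangle$, with

$$|3,\tfrac32\rangle=d_\uparrow|2,2\rangle,\qquad|5,\tfrac32\rangle=\sqrt{\tfrac45}\,|2,2\rangle|{\downarrow}\rangle-\sqrt{\tfrac15}\,|2,1\rangle|{\uparrow}\rangle . \tag{7}$$

Let $P_a$ project on this space, and let $\tau=\sum_m|3,m\rangle\langle5,m|$. On this space ${\bf S}_0$ acts as $-{\bf S}/5$ for $n=5$ and as $0$ for $n=3$.

We have $d_\uparrow|2,1\rangle=\frac{\sqrt3}2|3,\frac12\rangle$ and $d_\downarrow|2,1\rangle=\frac12|3,\frac32\rangle$. The quartet and a central electron couple to spin 1 or 2, with energy $\frac18$ or $\frac{17}8$. With a suitable overall sign, the matrix elements between the states (7) are thus

$$F=\langle3|\tilde c_{0\downarrow}e^{-sh}d_\uparrow|5\rangle=\frac{15e^{-s/8}+e^{-17s/8}}{8\sqrt5},\qquad F'=-\langle3|\tilde c_{0\uparrow}e^{-sh}d_\downarrow|5\rangle=\frac{e^{-17s/8}}{2\sqrt5}. \tag{8}$$

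For the opposite order of the two fermion operators they are $-F(0)e^{-s/8}$ and $-F'(0)e^{-s/8}$. The singlet $\tilde c_{0\downarrow}d_\uparrow-\tilde c_{0\uparrow}d_\downarrow$ acts on the ground space as $\frac{\sqrt5}2\tau$.

For small $t\ne0$ we adjust $v_0$ and the constant in eq. (2) to keep both quartets at zero energy. This is possible since they have different $\langle n_0\rangle$. The gap stays above some $g_0>0$, and all matrix elements are real and continuous in $t$.

**The particle-hole transformation.** From now on we apply $c\to c^\dagger$ to the electron-doped cells, so that all cells become identical. Then $H=H_0+\lambda\sum_bV_b+\lambda^2W$, where $H_0=\sum_xh_x$ and $h_x=\sum_{a\in x}h_a$.

For a bond $b=(x,y=x+e_j)$, let $\theta$ be the antilinear multiplicative map which sends $\tilde c$ and $\tilde c^\dagger$ in $x$ to $i\tilde c$ and $-i\tilde c^\dagger$ at the corresponding site of $y$. With $\zeta_b=(-1)^x\eta_b$, the two intercell terms become

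$$V_b=\zeta_b\sum_{\mu\sigma}(\psi^\dagger_{x\mu\sigma}\psi^\dagger_{y\mu\sigma}+{\rm h.c.})=i\zeta_b\sum_{G=\psi_{x\mu\sigma},\psi^\dagger_{x\mu\sigma}}G\,\theta(G),\qquad -g_1\sum_{\nu,l}[S^l]_{x\nu}\,\theta([S^l]_{x\nu}). \tag{9}$$

Since $L$ is a multiple of 4, the $\zeta_b$ have the same plaquette and loop products as the $\eta_b$. All sign patterns with these products are related by $\tilde c\to\pm\tilde c$ in each cell. Hence the correlations of even cell operators do not depend on the pattern, and they are translation invariant.

**Reduction to the ground space of the crosses.** Put $P_x=\prod_{a\in x}P_a$ and $Q_x=1-P_x$. Both quartets have odd $n$, so $P_xV_bP_x=0$ for $x\in b$. Therefore $|\langle V_b\rangle|\le K\langle Q_x\rangle^{1/2}$.

The entropy is at most $5MN\ln3$, so that

$$\langle H\rangle\le E_0+C\lambda^2N/M, \tag{10}$$

where $E_0$ is the ground-state energy. Any state with all $P_x=1$ gives $E_0\le K\lambda^2N$. Thus $g_0\langle Q_x\rangle-K\lambda\langle Q_x\rangle^{1/2}\le K\lambda^2$, and

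$$\langle Q_x\rangle\le K\lambda^2. \tag{11}$$

In an expectation value, an operator acting on a bounded number of cells may therefore be projected by their $P_x$, with an error $K\lambda$.

We next make a local Schrieffer-Wolff transformation [14]. Put $P_b=P_xP_y$, $Q_b=1-P_b$ and $R_b=(h_x+h_y)^{-1}V_bP_b-{\rm h.c.}$, so that $[R_b,H_0]=-V_bP_b-P_bV_b$. Let $U=\prod_be^{\lambda R_b}$, ordered in $2D$ layers of disjoint bonds. It enlarges supports by a bounded number of cells and changes local operators by $K\lambda$ in norm. Hence eq. (11) also holds in the state $\langle O\rangle'=\langle U^\dagger OU\rangle$. Taylor expansion of each local term gives

$$UHU^\dagger=H_0+\lambda\sum_bQ_bV_bQ_b+\lambda^2H_{\rm eff}+\lambda^2\sum_xZ_x+\lambda^3\sum_xZ'_x . \tag{12}$$

Here $Z_x$ and $Z'_x$ have bounded range and norm at most $K$, and the projection of $Z_x$ vanishes.

Indeed, besides $W$ the second order consists of $[R_b,V_{b'}]$ and $[R_b,[R_{b'},H_0]]$. For $b\neq b'$ these change the fermion parity of a cell, so their projections vanish. For $b=b'$ the proj>ections add up to $-P_bV_b(h_x+h_y)^{-1}V_bP_b$. Writing the inverse as an integral and using eq. (9), we get

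$$H_{\rm eff}=W-\sum_b\sum_{f,f'}\int_0^\infty ds\,[o_{ff'}(s)]_x\,\theta\big([o_{ff'}(s)]_x\big),\qquad o_{ff'}(s)=P_afe^{-sh}f'P_a , \tag{13}$$

with each term projected on its own cells. Here $f,f'$ run over the $\tilde c_{\mu\sigma}$ and $\tilde c^\dagger_{\mu\sigma}$ of one cross. Terms with $f$ and $f'$ on different crosses vanish by parity. Note that $\|o_{ff'}(s)\|\le e^{-g_0s}$.

The first two terms of eq. (12) have a nonnegative sum for small $\lambda$, and they annihilate the states with all $P_x=1$. For any such trial state, eqs. (10)–(12) give

$$\langle H_{\rm eff}\rangle\le\langle H_{\rm eff}\rangle_{\rm trial}+N(C/M+K\lambda). \tag{14}$$

**The state of one cell.** We use the finite de Finetti theorem [15]. For a permutation-invariant state of $n$ systems of dimension $q$, it provides a probability measure ${\cal P}$ such that the $k$-body marginal is within $4kq^2/n$ in trace norm of $\int\varrho^{\otimes k}d{\cal P}(\varrho)$.

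We divide a cell into $M/2$ couples of crosses of opposite class. The theorem is applied, with $q=64$ and $k=4$, to the projected, normalized and symmetrized state of the cell. In any product of at most four averages, $[o]_{x\nu}$ can then be replaced by the number $\varrho_\nu(o)$ and integrated with ${\cal P}$. Here $\varrho_\pm$ are the marginals of $\varrho$. The error is at most $C/M+K\lambda$ times the product of the norms.

Each intercell term of $H_{\rm eff}$ has the form $-O_x\theta(O_x)$ with $\theta(O_x)=\pm O_y$. The real part of its expectation value is at least $-\frac12\langle O_xO_x^\dagger+O_y^\dagger O_y\rangle$. Hence $\langle H_{\rm eff}\rangle/N\ge\int{\cal E}\,d{\cal P}-C/M-K\lambda$, where

$${\cal E}=g_1\Big({\bf s}_+\cdot{\bf s}_--D\sum_\nu{\bf s}_\nu^2\Big)+g_2\sum_\nu\varrho_\nu({\bf S}_0)^2-g_3\bar\varrho(n)-D\sum_{ff'}\int_0^\infty|\bar\varrho(o_{ff'})|^2ds, \tag{15}$$

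${\bf s}_\nu=\varrho_\nu({\bf S})$ and $\bar\varrho=(\varrho_++\varrho_-)/2$.

Conversely, take as the trial state a product of $\varrho_\pm$ on the even cells and of their $\theta$-images on the odd cells. It has $\langle H_{\rm eff}\rangle_{\rm trial}/N={\cal E}+O(1/M)$. By eq. (14),

$$\int{\cal E}\,d{\cal P}\le\min{\cal E}+C/M+K\lambda. \tag{16}$$

Since ${\cal E}$ is continuous on a compact set, its minima for $g_1\gg g_2\gg1$ and small $t$ approach those found at $t=0$ by minimizing its terms one after another.

The $g_1$ term requires ${\bf s}_\pm=\pm\frac32{\bf e}$ with a unit vector ${\bf e}$, which we may take along $z$. Then $\varrho_\nu$ is the product of a pure spin state and a charge state. The latter is described by $p_\nu=\varrho_\nu(\tau\tau^\dagger)$ and $z_\nu=\varrho_\nu(\tau)$, with $|z_\nu|^2\le p_\nu(1-p_\nu)$.

The $g_2$ and $g_3$ terms now equal $\frac9{100}g_2\sum_\nu(p_\nu-r)^2+{\rm const}$, so that $p_\nu=r$.

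In the last term only the $o_{ff'}$ which change $n$ depend on $z_\nu$. They contain one central and one ring operator, and by the rotation symmetry of the cross only $d_\sigma$ contributes. Reversing the spin interchanges $F$ and $F'$. Each order of the operators thus contributes a negative multiple of

$$|Fz_++F'z_-|^2+|F'z_++Fz_-|^2 . \tag{17}$$

Since $FF'>0$ for both orders, the minimum has $z_+=z_-$ and $|z_\pm|^2=r(1-r)$. By eq. (16), ${\cal P}$ is concentrated within $o(1)$ of these states.

Each operator in eq. (5) is an average of terms acting on one or two crosses. Replacing each term by its projection under the $P_a$ causes an error whose squared norm $\|\cdot\|_2^2$ is at most $C/M+K\lambda$. This is because the errors of terms on disjoint crosses are uncorrelated in the ground space. A $\Delta_{ij}$ joining two different crosses has zero projection.

Define

$$A^{\rm s}_x=\tfrac12\sum_\nu\nu\,[P_aS^zP_a]_{x\nu},\qquad A^{\rm p}_x=[\,i(\tau-\tau^\dagger)]_x .$$

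A cross contributes $-\nu({\bf S}-2{\bf S}_0)$ to $\sum_i(-1)^i{\bf S}_i$. On the minimizing states we therefore have $|{\bf m}_x|=\frac3{10}\big(1+\frac25(1-r)\big)$ and $|\Delta_x|^2=r(1-r)/20$. With

$$m_{\rm s}=\frac{21-15\delta}{50},\qquad\Delta_{\rm s}^2=\frac{\delta(2-5\delta)}{16}, \tag{18}$$

the following relations hold up to $o(1)$ in the norm $\|\cdot\|_2$:

$$\delta_x\simeq\delta,\quad{\bf m}_x^2\simeq m_{\rm s}^2,\quad\Delta_x^\dagger\Delta_x\simeq\Delta_{\rm s}^2,\quad m^z_x\simeq-\tfrac23m_{\rm s}A^{\rm s}_x,\quad i(\Delta_x-\Delta_x^\dagger)\simeq\tfrac{\sqrt5}{10}A^{\rm p}_x . \tag{19}$$

For the squares we used $O^2-O'^2=(O+O')(O-O')+[O,O']$, applied to the Hermitian components. The commutator of two averages is $O(1/M)$.

**The infrared bound.** Equation (19) concerns one cell only. It remains to show that the Néel direction and the pair phase agree between arbitrarily distant cells. We combine the reflection positivity of fermions in a $\pi$ flux [16] with the idea of Gaussian domination [17]. The usual argument needs a term of $H$ which couples the order parameters of neighboring cells. There is no such term for the pair field, and we replace it by two single-electron transfers at slightly different times.

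Let $O(s)=e^{sH}Oe^{-sH}$, and let ${\cal T}$ be the time ordering with the fermion sign. Fermion fields are continued antiperiodically outside $[0,\beta]$. Put $\psi_{xd\sigma}=M^{-1/2}\sum_ad_{a\sigma}$ and

$$Y_x(s,s')=i\big[\psi_{x0\downarrow}(s)\psi_{xd\uparrow}(s')-\psi_{x0\uparrow}(s)\psi_{xd\downarrow}(s')\big]+i\big[\text{the same with }\psi\to\psi^\dagger\big].$$

We use the two Hermitian operators

$$\phi^{\rm s}_x=\tfrac12\sum_\nu\nu[S^z]_{x\nu},\qquad\phi^{\rm p}_x=\int_{-s_0}^{s_0}\frac{du}{2s_0}\,{\cal T}Y_x(u,0),$$

and, inside time-ordered products, the two expressions

$$X^{\rm s}_x=\int_0^\beta ds\,\phi^{\rm s}_x(s),\qquad X^{\rm p}_x=\int_0^\beta ds\int_{-s_0}^{s_0}\frac{du}{2s_0}\,Y_x(s+u,s).$$

The superscript is dropped where both cases are meant. Note that $\theta(X_x)=X_y$.

At $\lambda=0$ we have $P_x\phi_xP_x=\kappa A_xP_x$, by parity and spin rotation symmetry. Here $\kappa^{\rm s}=1$, and the real number $\kappa^{\rm p}$ tends to $\sqrt5/2$ as $s_0,t\to0$. We fix $s_0$, independently of $M$, so that $\kappa^{\rm p}\ge1$.

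Cut the torus into two equal halves perpendicular to a direction $j$, and choose the coordinate so that the left half is $1\le x_j\le L/2$. Take $\zeta=-1$ on the bonds along $j$, except for $\zeta=+1$ on those from $x_j=L$ to $1$. On the other bonds take $(-1)^{x_j}$ times an admissible pattern of the transverse torus. This choice has the required products. If $\theta$ now maps each left cell to its mirror image, eq. (9) gives

$$H=H_L+\theta(H_L)-\sum_\alpha i^{|\alpha|}G_\alpha\theta(G_\alpha). \tag{20}$$

The $G_\alpha$ belong to the left cells next to the cuts. They are $\sqrt\lambda\,\psi$ and $\sqrt\lambda\,\psi^\dagger$, with $|\alpha|=1$, and $\lambda\sqrt{g_1}\,[S^l]_{x\nu}$, with $|\alpha|=0$.

For an even time-ordered polynomial $O$ in left operators, define

$$\Phi_O^{(n)}(\alpha_1s_1,\dots,\alpha_ns_n)=\frac1{\sqrt{n!}}\,{\rm Tr}_L\big[e^{-\beta H_L}\,{\cal T}\,G_{\alpha_1}(s_1)\cdots G_{\alpha_n}(s_n)\,O\big],$$

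where the time dependence is now generated by $H_L$. These functions form a vector $\Phi_O$ in the Fock space over the variables $(\alpha,s)$, fermionic for $|\alpha|=1$ and bosonic for $|\alpha|=0$. Since $\|\Phi_O^{(n)}\|^2\le{\rm const}^{n+1}/n!$, all the operators used below can be applied to it.

Expand $e^{-\beta H}$ in the last term of eq. (20). A term with $k$ fermionic factors $G\theta(G)$ vanishes unless $k$ is even. Moving all $\theta(G)$ to the right then gives the sign $(-1)^{k(k-1)/2}$, which cancels $i^k$. The trace factorizes, and with $Z={\rm Tr}\,e^{-\beta H}$ we obtain

$$Z\,\langle{\cal T}\,O\,\theta(O')\rangle=(\Phi_{O'},\Phi_O). \tag{21}$$

For real numbers $\xi_b$ on the oriented bonds, let

$$q(\xi)={\rm Re}\,\Big\langle{\cal T}\Big(\sum_b\xi_b(X_x-X_y)\Big)^2\Big\rangle .$$

The sum splits as $O+\theta(O')+X_c-\theta(X_c)$. Here $O$ and $\theta(O')$ come from the bonds inside the two halves, and $X_c=\sum\pm\xi_bX_x$ comes from the cut bonds. Let $\xi_c$ be the part of $\xi$ on the cut bonds.

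The point is that $X_c$ is a polynomial in the $G_\alpha(s)$. By the definition of $\Phi$, inserting $G_\alpha(s)$ amounts to applying the annihilation operator $\gamma_\alpha(s)$ of the Fock space. Thus $\Phi_{X_cO}=B\Phi_O$, with an operator $B$ independent of $O$.

For the spin field $B$ is linear in bosonic annihilators, and $[B,B^\dagger]=\beta|\xi_c|^2/(2g_1\lambda^2)$.

For the pair field $B$ is quadratic in fermionic annihilators. Its kernel has the squared $L^2$ norm $2\beta|\xi_c|^2/(s_0\lambda^2)$, which is finite because $s_0>0$. In the canonical form of an antisymmetric kernel, $B=\sum_l\beta_l\gamma_{2l}\gamma_{2l-1}$, and $\sum_l|\beta_l|^2$ is at most twice this value. Then

$$[B,B^\dagger]=\sum_l|\beta_l|^2\big(1-\gamma^\dagger_{2l-1}\gamma_{2l-1}-\gamma^\dagger_{2l}\gamma_{2l}\big)\le\frac{4\beta|\xi_c|^2}{s_0\lambda^2}.$$

In both cases $[B,B^\dagger]\le C\beta|\xi_c|^2/\lambda^2$.

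Let $\xi^L$ and $\xi^R$ be the bond fields which produce $O+\theta(O)$ and $O'+\theta(O')$ and vanish on the cuts. Put $\Phi=\Phi_1$, so that $\|\Phi\|^2=Z$. By eq. (21),

$$Zq(\xi)={\rm Re}\big[(\Phi,\Phi_{O^2}+2B\Phi_O+B^2\Phi)+(\Phi_{O'^2}-2B\Phi_{O'}+B^2\Phi,\Phi)+2(\Phi_{O'}-B\Phi,\Phi_O+B\Phi)\big].$$

Also $Zq(\xi^L)=2{\rm Re}(\Phi,\Phi_{O^2})+2\|\Phi_O\|^2$, and similarly for $\xi^R$. Completing the square, we find

$$Z\Big[q(\xi)-\frac{q(\xi^L)+q(\xi^R)}2\Big]=(\Phi,[B,B^\dagger]\Phi)-\big\|\Phi_O-\Phi_{O'}-(B^\dagger-B)\Phi\big\|^2\le Z\,\frac{C\beta|\xi_c|^2}{\lambda^2}. \tag{22}$$

Let $q_*$ be the maximum of $q(\xi)/|\xi|^2$. Take a maximizer and a cut with $\xi_c\ne0$. Since $|\xi^L|^2+|\xi^R|^2=2(|\xi|^2-|\xi_c|^2)$, eq. (22) gives

$$q_*|\xi|^2\le q_*(|\xi|^2-|\xi_c|^2)+C\beta|\xi_c|^2/\lambda^2 .$$

Hence $q_*\le C\beta/\lambda^2$.

We convert this into a bound on the susceptibility $\chi_{xy}=\int_0^\beta\langle\phi_x(s)\phi_y\rangle ds$. For the spin field $\chi_{xy}=\beta^{-1}\langle{\cal T}X_xX_y\rangle$ exactly.

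For the pair field, expand $\psi_x(u)$ with $|u|\le3s_0$ in the interaction picture of $H_0$. The $n$-th order contains at most $K^nn!$ nonzero nested commutators, integrated over a simplex of volume $|u|^n/n!$. It is supported within distance $n$ of $x$ and has norm at most $K(K\lambda)^n$. For small $\lambda$, therefore, $\phi^{\rm p}_x$ is within $K\lambda$ of its value at $\lambda=0$. Also, the anticommutator of two such fields at $x$ and $y$ has norm at most $K2^{-|x-y|}$.

Now $\beta^{-1}\langle{\cal T}X_xX_y\rangle$ is an integral over the relative time $s$ of the two pairs. Its integrand equals $\langle\phi_x(s)\phi_y\rangle$ unless $s$ is within $2s_0$ of $0$ modulo $\beta$. In that range the two differ only by the order of the four fermion fields, that is, by terms containing one of these anticommutators. Hence

$$|\chi_{xy}-\beta^{-1}\langle{\cal T}X_xX_y\rangle|\le K2^{-|x-y|}.$$

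We take for $\xi$ the lattice gradients of $\cos k\cdot x$ and $\sin k\cdot x$. With $\omega_k=2\sum_j(1-\cos k_j)$, the bound on $q_*$ gives, for $k\neq0$ and small $\lambda$,

$$\chi_k\le\frac C{\lambda^2\omega_k}+K\le\frac{2C}{\lambda^2\omega_k}. \tag{23}$$

**The long-range orders.** The operator $\phi^{\rm p}$ also breaks pairs, so we test $\phi$ against the slowly varying operator $\tilde A_x=U^\dagger A_xU$. With Fourier transforms normalized by $N^{-1/2}$, put

$$\Gamma_k=\tfrac12\langle\{\tilde A_k^\dagger,\phi_k\}\rangle,\qquad I_k=\tfrac12\langle\{\tilde A_k^\dagger,\tilde A_k\}\rangle,\qquad c_k=\langle[\tilde A_k^\dagger,[H,\tilde A_k]]\rangle .$$

In the eigenbasis of $H$, give each pair of levels the mean of their Gibbs weights, and let $E$ be their energy difference. Relative to these weights, $\chi_k$ carries the factor $(2/E)\tanh(E/2T)$ and $c_k$ carries the factor $2E\tanh(E/2T)$. The Schwarz inequality and $u\coth u\le1+u\tanh u$ give

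$$|\Gamma_k|^2\le\chi_k\,(TI_k+c_k/4). \tag{24}$$

To bound $c_k$ we insert eq. (12) into $\langle[A_x,[UHU^\dagger,A_y]]\rangle'$, which vanishes beyond a bounded distance. The operators $A_x$ commute with $H_0$ and with all $P_y$. By eq. (11), the terms $Q_bV_bQ_b$, $Z_x$ and $Z'_x$ then contribute at most $K\lambda^3$. In $H_{\rm eff}$ each commutator of two averages gives a factor $1/M$, and $w'_x$ is itself of order $M^{-2}$. Thus $c_k\le C\lambda^2/M^2$ for small $\lambda$.

By eq. (11), $\frac12\langle\{\tilde A_x,\phi_y\}\rangle=\kappa\langle A_xA_y\rangle+O(K\lambda)$ for all $x$ and $y$. Let $\bar A=N^{-1}\sum_xA_x$. Parseval's identity, translation invariance, $N^{-1}\sum_kI_k\le C$ and eqs. (23), (24) now give

$$\kappa\|A_x-\bar A\|_2^2\le\frac1N\sum_{k\ne0}|\Gamma_k|+K\lambda\le C\Big(\frac T{\lambda^2N}\sum_{k\ne0}\frac1{\omega_k}\Big)^{1/2}+\frac C{MN}\sum_{k\ne0}\frac1{\sqrt{\omega_k}}+K\lambda . \tag{25}$$

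The average of $\omega_k^{-1/2}$ is bounded uniformly in $L$ for $D\ge2$, and that of $\omega_k^{-1}$ for $D=3$. The right side is therefore at most $C/M+K\lambda$, both for $D=2$ as $T\to0$ and for $D=3$ with $T\le\lambda^2/M^2$.

By eq. (19), the values of $m^z_x$ in any two hole-doped cells differ by $o(1)$ in $\|\cdot\|_2$. So do those of $i(\Delta_x-\Delta_x^\dagger)$. The spin rotation and gauge symmetries of eq. (3) extend this to the other components. We average over the second cell and treat the squares as in eq. (19). This proves the following.

**Theorem.** *Let $t'\ge J/8$, $0<\delta<2/5$ and $\epsilon>0$. Let the quantities (6) be large enough, each threshold depending on $t',\delta,\epsilon$ and on the preceding quantities. Consider the model (3) in its ground state for $D=2$, or at any $0\le T\le\lambda^2/M^2$ for $D=3$. Then, for every $L$ divisible by 4,*

$$\|{\bf m}^2-m_{\rm s}^2\|_2\le\epsilon,\qquad\|\Delta^\dagger\Delta-\Delta_{\rm s}^2\|_2\le\epsilon, \tag{26}$$

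*with $m_{\rm s}$ and $\Delta_{\rm s}$ given by eq. (18). Moreover, for every hole-doped cell $x$ and every spin component $l$,*

$$\|\delta_x-\delta\|_2\le\epsilon,\qquad\|m^l_x-m^l\|_2\le\epsilon,\qquad\|\Delta_x-\Delta\|_2\le\epsilon . \tag{27}$$

All couplings are finite and fixed before $L\to\infty$. For small $\epsilon$, both $\langle{\bf m}^2\rangle$ and $\langle\Delta^\dagger\Delta\rangle$ thus stay positive in the thermodynamic limit.

## III. Discussion and Summary

We have studied a *t-J* model with the exact local constraint and have determined its Néel and superconducting order parameters. The field $\Delta$ is made of electrons, not of spinons, so no assumption on the holons is needed. The coexistence suggested in ref. [1] is thereby established for this model. The restriction to $T=0$ for a single bilayer is necessary, since neither order can exist in two dimensions at finite temperature [18].

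Equation (26) bounds the variances as well as the means. The state is therefore not a statistical mixture of a Néel phase and a superconducting phase. Equation (27) excludes a separation into macroscopic regions. Nor are there two separate subsystems: the pair is removed from the same five sites that carry the staggered moment.

The physical origin of the pairing is as follows. A hole at the center and a hole on the ring share a broken antiferromagnetic bond, and bind with the energy $J/4$. The hole on the ring moves within one sublattice and occupies the *d* orbital. This is the picture proposed in ref. [19] for holes in a Néel background. The zero-point fluctuation of the spins gives $F'\ne0$, and through eq. (17) it selects a common phase for the pairs on the two classes of crosses.

Weakly coupled clusters have been used before to derive effective boson models of superconductivity [20]. Such expansions alone do not give long-range order, since the neglected terms could matter at large distances. Equation (23) holds for the full Hamiltonian and closes this gap. The closest precedent known to us is the infrared bound for a fermion bilinear in ref. [21], where the coupling between the bilinears arises from integrating out a gauge field.

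The limits of the result should be stated. It does not decide the uniform nearest-neighbor model at $t/J=4$ studied in ref. [1]. Here $t'/J$ may be large, but $t/J$ is small and the crosses are coupled weakly, with a long though finite range. The thresholds in (6) have not been evaluated. Reflection positivity requires the $\pi$ flux and the electron-doped plane, so the system as a whole is half filled. The reentrant Néel order found in ref. [1] has not been treated.

In summary, transfer and antiferromagnetic exchange of finite range, with periodic site energies, suffice to produce Néel and *d*-wave superconducting long-range orders together under the exact *t-J* constraint. The two orders coexist in the ground state of a bilayer and at low temperature in a three-dimensional stack.

## References

[1] M. Inaba, H. Matsukawa, M. Saitoh and H. Fukuyama, Physica C **257**, 299 (1996); cond-mat/9602027.

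[2] H. Yamase and H. Kohno, Phys. Rev. B **69**, 104526 (2004).

[3] J. Y. Gan, M. Mori, T. K. Lee and S. Maekawa, arXiv:0807.2688.

[4] T. Giamarchi and C. Lhuillier, Phys. Rev. B **43**, 12943 (1991); A. Himeda and M. Ogata, Phys. Rev. B **60**, R9935 (1999).

[5] P. Corboz, T. M. Rice and M. Troyer, Phys. Rev. Lett. **113**, 046402 (2014); S. Jiang, D. J. Scalapino and S. R. White, arXiv:2104.10149.

[6] C. T. Shih *et al.*, cond-mat/0408422.

[7] T. Ma, D. Wang and C. Wu, arXiv:1806.03652.

[8] R. Scholle, P. M. Bonetti, W. Metzner and D. Vilardi, arXiv:2602.20073.

[9] N. Chadha, T. Wang, P. A. Nosov, M. G. Scheer and E. Khalaf, arXiv:2611.03241.

[10] A. Mishra and A. Senthilkumar, arXiv:2612.23527.

[11] T. Koma, arXiv:2201.13135.

[12] B. Fauseweh, arXiv:2612.48203.

[13] Y. Nagaoka, Phys. Rev. **147**, 392 (1966).

[14] N. Datta, R. Fernández, J. Fröhlich and L. Rey-Bellet, Helv. Phys. Acta **69**, 752 (1996).

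[15] M. Christandl, R. König, G. Mitchison and R. Renner, Commun. Math. Phys. **273**, 473 (2007).

[16] E. H. Lieb, Phys. Rev. Lett. **73**, 2158 (1994); N. Macris and B. Nachtergaele, J. Stat. Phys. **85**, 745 (1996).

[17] J. Fröhlich, B. Simon and T. Spencer, Commun. Math. Phys. **50**, 79 (1976); F. J. Dyson, E. H. Lieb and B. Simon, J. Stat. Phys. **18**, 335 (1978); E. J. Neves and J. F. Perez, Phys. Lett. A **114**, 331 (1986).

[18] T. Koma and H. Tasaki, Phys. Rev. Lett. **68**, 3248 (1992).

[19] E. Dagotto, A. Nazarenko and A. Moreo, Phys. Rev. Lett. **74**, 310 (1995).

[20] E. Altman and A. Auerbach, Phys. Rev. B **65**, 104508 (2002); W.-F. Tsai and S. A. Kivelson, Phys. Rev. B **73**, 214510 (2006).

[21] M. Salmhofer and E. Seiler, Commun. Math. Phys. **139**, 395 (1991).
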